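\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\str}{\omega^{<\omega}}
\newcommand{\sq}{\subseteq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\tree}{\operatorname{tree}}
\newcommand{\Seal}{\operatorname{Seal}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Definable minimal hyperdegrees in Kleene trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transferring the method of definable minimal generic functions to the hyperarithmetic hierarchy, we define a recursive tree $T\sq\str$ which has paths but no hyperarithmetic ones. Every path $x$ of $T$ with $\om_1^x=\ck$ has minimal hyperdegree and is the only path of $T$ hyperarithmetic in $x$. This answers a question of Gregoriades. We also answer his companion question on fixed points of positive formulas.
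\end{abstract}

{\small\tableofcontents}

\section{Introduction}

By a classical theorem of Kleene, a recursive tree $T\sq\str$ can have infinite paths and yet have no hyperarithmetic path. Such trees are called \emph{Kleene trees}. Thus nonhyperarithmetic reals can be made to satisfy a $\Pi^0_1$ condition which no hyperarithmetic real satisfies. On the other hand, Gandy and Sacks \cite{GS} found a real of \emph{minimal hyperdegree}: a nonhyperarithmetic $x$ such that every $y\le_h x$ is either hyperarithmetic or satisfies $x\le_h y$.

One level higher, definability and minimality are known to be compatible. Jensen \cite{Jen} defined an extension $L[a]$ in which $a$ is a nonconstructible $\Pi^1_2$ singleton of minimal $L$-degree. Abraham \cite{Abr} obtained a $\Pi^1_2$ singleton which is a minimal collapse of $\om_1^L$. Kanovei and Lyubetsky \cite{KL} rebuilt Abraham's forcing from wide trees and carried the result to every projective level.

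Less is known about hyperdegrees. Simpson \cite[Theorem 4.7]{Sim} found a nonempty $\Sigma^1_1$ class all of whose members have minimal hyperdegree. This does not give a Kleene tree, because a witness to the $\Sigma^1_1$ condition may have larger hyperdegree than the member itself. Gerdes \cite{Ger2} constructed a $\Pi^0_2$ singleton of minimal \emph{arithmetic} degree. That is the result closest to ours, but such a singleton is hyperarithmetic.

Gregoriades asked whether a minimal hyperdegree can occur in a Kleene tree; see \cite{Gre1} and \cite[Question 9]{Gre2}. It is reported in \cite{Gre2} that an announced solution contained a gap, so that the question remained open. It is also asked there whether a positive formula without hyperarithmetic fixed points can have a fixed point of minimal hyperdegree.

Our main result answers the first question in a strong form. It is the analogue of Jensen's theorem with $L_{\ck}$ in place of $L$, and with $\Pi^0_1$ in place of $\Pi^1_2$. We write $[T]$ for the set of paths of $T$, and $x^{(\alpha)}$ for the $\alpha$th jump of $x$.

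\begin{theorem}\label{main}
There is a recursive tree $T\sq\str$ such that
\begin{enumerate}
\item[\rm(i)] $[T]$ is nonempty and has no hyperarithmetic member;
\end{enumerate}
and, whenever $x\in[T]$, $\alpha$ is a recursive ordinal, and $y\le_T x^{(\alpha)}$,
\begin{enumerate}
\item[\rm(ii)] {\rm(minimality)} either $y$ is hyperarithmetic or $x\le_h y$;
\item[\rm(iii)] {\rm(uniqueness)} if $y\in[T]$ then $y=x$.
\end{enumerate}
\end{theorem}

Call a real $x$ \emph{hyperlow} if $\om_1^x=\ck$.

\begin{corollary}\label{cor}
Let $T$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[\rm(a)] $T$ has hyperlow paths. All of them have minimal hyperdegree, and distinct ones are $\le_h$-incomparable. Every other path $x$ satisfies $\cO\le_h x$.
\item[\rm(b)] The identity is the only $\Delta^1_1$ map from $[T]$ to $[T]$.
\item[\rm(c)] There is a positive arithmetical formula which has no hyperarithmetic fixed point and has a fixed point of minimal hyperdegree.
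\end{enumerate}
\end{corollary}

The exception in (a) is unavoidable. The paths of a Kleene tree form an uncountable $\Delta^1_1$ set, and by Martin \cite{Mar} such a set meets every hyperdegree above that of Kleene's $\cO$.

\section{Structure of the proof}

The construction combines two ideas.

The first is the scheme of \cite{Jen,Abr,KL}. One builds a transfinite tower of trees in which each level is generic over the earlier ones. Then \emph{every} real that passes through all levels is generic, so genericity follows from a definable property. In \cite{KL} uniqueness and minimality come from two dichotomies for continuous maps on trees with wide splitting. A map is either the identity or essentially avoids the tree, and it is either bounded or injective.

Here $\om$-splitting replaces $\om_1$-splitting, and the jump hierarchy replaces the constructible one. Our trees, called \emph{frames}, are introduced in Section \ref{s:frames}. Section \ref{s:jump} deals with genericity, and Sections \ref{s:id} and \ref{s:bd} give effective counterparts of the two dichotomies. Only one jump is available at each level, so in the second dichotomy we settle for compact fibres instead of injectivity. Uniqueness then makes up the difference. The device of making values converge at a splitting node goes back to Miller \cite{Mil}.

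By itself this scheme produces only a $\Sigma^1_1$ class, because of the quantifier over levels. The second idea, due to Harrington \cite{Har} (see \cite{Ger1} for an exposition), removes this quantifier. Through the recursion theorem, each level approximates the decisions of the later ones, so that all levels have the same paths. The lowest level is then a recursive tree which already obeys all the requirements. Our version of this method is in Sections \ref{s:seal} and \ref{s:tower}.

In Section \ref{s:prop} an overspill argument extends the tower through all recursive ordinals. The proof ends in Section \ref{s:final}. Corollary \ref{cor}(c) is proved in Section \ref{s:fix}.

\section{Frames}\label{s:frames}

We use the following standard results; see \cite{Sac}.

\begin{fact}\label{facts}
\begin{enumerate}
\item[\rm(a)] {\rm(Harrison \cite{Hn})} There is a recursive linear order $<_K$ of $\om$, with least element $0$, whose well-founded part $K_0$ has order type $\ck$. The set $K_0$ is not $\Sigma^1_1$.
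\item[\rm(b)] For $a\in K_0$ put $J_a(x)=x\oplus\{\ang{b,m}:b<_Ka,\ m\in J_b(x)'\}$. For each recursive ordinal $\alpha$ there is $a\in K_0$ such that $x^{(\alpha)}\le_T J_a(x)$ for all $x$.
\item[\rm(c)] If $x$ is hyperlow and $y\le_h x$, then $y\le_T x^{(\alpha)}$ for a recursive $\alpha$. The same holds for any $x$ if $y$ is hyperarithmetic, or if $y$ is the value at $x$ of a $\Delta^1_1$ function. If $x$ is not hyperlow then $\cO\le_h x$.
\item[\rm(d)] {\rm(Gandy)} Every nonempty $\Sigma^1_1$ set of reals has a hyperlow member.
\end{enumerate}
\end{fact}

\emph{Strings} are elements of $\str$, $\Lambda$ is the empty string, and $\lh\sigma$ is the length of $\sigma$. We write $\sigma\sq\tau$ for extension and $\sigma\subset\tau$ for proper extension. If $\sigma\subset\tau$ then $\tau(\lh\sigma)$ is the \emph{digit of $\tau$ at $\sigma$}.

Let $G\sq\str$ and $\Lambda\in G$. The elements of $G$ are called its \emph{gates}. Then:
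\begin{itemize}
\item[--] the \emph{depth} of a gate is the number of gates properly contained in it;
\item[--] a gate $\tau$ is a \emph{successor} of a gate $\sigma$ if $\sigma\subset\tau$ and no gate lies strictly between them;
\item[--] $\tree G=\{\rho:\exists\sigma\in G\,(\rho\sq\sigma)\}$;
\item[--] $[G]$ is the set of all $x\in\om^\om$ which extend infinitely many gates;
\item[--] $A\sq_d G$ means that $A\sq G$ and $A$ contains all gates of $G$ of depth $\le d$.
\end{itemize}

\begin{definition}
The set $G$ is a \emph{frame} if, for each gate $\sigma$, distinct successors of $\sigma$ have distinct digits at $\sigma$.

The \emph{presentation} of a frame $G$ is the function which sends $\ang{\sigma,k}$ to the successor of $\sigma$ with digit $k$, if $\sigma\in G$ and this successor exists, and to a default symbol otherwise. A frame is \emph{$Z$-recursive} if its presentation is.

A frame $A$ is a \emph{$d$-refinement} of $G$ if $A\sq_dG$, and every $\sigma\in A$ with infinitely many successors in $G$ has infinitely many successors in $A$.
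\end{definition}

A gate may have no successors at all. In particular, every nonempty tree is a frame.

\begin{lemma}\label{fr}
Let $G$ be a frame.
\begin{enumerate}
\item[\rm(i)] A fixed procedure decides membership in $G$ and in $\tree G$ from the presentation of $G$. Moreover $[G]=[\tree G]$.
\item[\rm(ii)] The relation $\sq_d$ is transitive. If $A\sq_dG$ and $\lh\sigma<d$, then $\sigma\in A$ iff $\sigma\in G$, and in that case $\sigma$ has the same successors in $A$ and in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every gate extending $\sigma^\frown k$, where $\sigma\in G$, extends the unique successor of $\sigma$ with digit $k$. So a given string or path can be followed from $\Lambda$ through the successors selected by its digits.

(ii) If $A\sq_dG$ then $A$ and $G$ have the same gates of depth $\le d$, with the same depths. Also, the depth of a gate is at most its length.
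\end{proof}

In each of the next three sections we start with a $Z$-recursive frame $G$ and a number $d$, and define a $Z'$-recursive $d$-refinement $A$. \textbf{All three constructions are uniform.} That is, an index of $A$ relative to $Z'$ is a recursive function of $d$ and of the indices, relative to $Z$, of the given objects.

A map $\Psi$ from strings to strings is \emph{monotone} if $\sigma\sq\tau$ implies $\Psi(\sigma)\sq\Psi(\tau)$. We then put $\Psi(x)=\bigcup_n\Psi(x\res n)$, a finite or infinite sequence.

\section{Deciding the jump}\label{s:jump}

\begin{lemma}\label{jump}
Let $G$ be a $Z$-recursive frame and $d<\om$. There is a $Z'$-recursive $d$-refinement $A$ of $G$ such that $(x\oplus Z)'\le_T x\oplus Z'$ for all $x\in[A]$. The reduction does not depend on $x$, and its index is found uniformly.
\end{lemma}

\begin{proof}
Keep the gates of depth $\le d$. Suppose that $\sigma\in A$ has depth $d+e$ in $A$, and let $\tau$ be a successor of $\sigma$ in $G$. Ask $Z'$ whether there is a gate $\tau^*\supseteq\tau$ of $G$ such that the computation $\Phi_e^{\tau^*\oplus Z}(e)$ halts. If so, take the first one found. Otherwise let $\tau^*=\tau$. The strings $\tau^*$ are the successors of $\sigma$ in $A$. This defines a $d$-refinement.

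Let $x\in[A]$, and let $\tau^*\subset x$ be the gate of $A$ of depth $d+e+1$. As $x$ extends arbitrarily long gates of $G$, the computation $\Phi_e^{x\oplus Z}(e)$ halts iff $\Phi_e^{\tau^*\oplus Z}(e)$ halts. The oracle $x\oplus Z'$ finds $\tau^*$ and decides the latter question.
\end{proof}

\section{Identity or avoidance}\label{s:id}

\begin{lemma}\label{id}
Let $G$ be a $Z$-recursive frame, $\Psi$ a $Z$-recursive monotone map, and $d<\om$. There is a $Z'$-recursive $d$-refinement $A$ of $G$ such that, for all $x\in[A]$, either $\Psi(x)=x$ or $\Psi(x)\notin[A]$.
\end{lemma}

\begin{proof}
Depths refer to $G$ in this proof. Let $\tau_0,\tau_1,\dots$ be a recursive enumeration of all strings without repetitions. We proceed in stages, and at some stages we \emph{ban} a gate.

Nothing is done at stage $i$ unless $\tau_i$ is a gate of depth $d+1$. If it is, ask $Z'$ whether there are gates $\tau^*\supseteq\tau_i$ and $\mu$ of $G$ such that
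\begin{enumerate}
\item[(1)] $\tau^*$ extends no gate banned earlier;
\item[(2)] $\mu\sq\Psi(\tau^*)$, and $\mu$ is incompatible with $\tau^*$;
\item[(3)] the depth of $\mu$ exceeds $d+1+i$ and the depths of all $\tau_j^*$ defined earlier.
\end{enumerate}
If so, take the first such pair, put $\tau_i^*=\tau^*$, and ban $\mu$. Otherwise put $\tau_i^*=\tau_i$.

Let $A$ consist of the gates of depth $\le d$, together with all gates of $G$ which extend some $\tau_i^*$ and extend no banned gate.

By (1)--(3), no $\tau_i^*$ extends a banned gate. So the successors in $A$ of a gate $\sigma$ of depth $d$ are the strings $\tau_i^*$, where $\tau_i$ runs over the successors of $\sigma$ in $G$. If $\sigma\in A$ is deeper, its successors in $A$ are its unbanned successors in $G$. By (3), a gate of depth $m$ can be banned only at a stage $i<m$. Hence $\sigma$ loses only finitely many successors, and $Z'$ computes which ones. Thus $A$ is a $Z'$-recursive $d$-refinement.

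Suppose that $x$ and $x'=\Psi(x)$ are distinct members of $[A]$. Then $\tau_i^*\subset x$ for some $i$. If a gate $\mu$ was banned at stage $i$, then $\mu\subset x'$ by (2), contrary to $x'\in[A]$. So the answer at stage $i$ was negative.

Now choose a gate $\mu\subset x'$ which satisfies (3) and is not an initial segment of $x$. Every sufficiently long gate $\tau^*\subset x$ of $A$ extends $\tau_i$ and satisfies (1) and (2). So the answer at stage $i$ was positive, a contradiction.
\end{proof}

\section{Maps with compact fibres}\label{s:bd}

\begin{lemma}\label{bd}
Let $G$ be a $Z$-recursive frame, $\Psi:\str\to2^{<\om}$ a $Z$-recursive monotone map, and $d<\om$. There is a $Z'$-recursive $d$-refinement $A$ of $G$ with the following property. If $x\in[A]$ and $y=\Psi(x)$ is infinite, then either $y\le_T Z''$, or some $x'\in[A]$ is arithmetical in $y\oplus Z$.
\end{lemma}

\begin{proof}
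Keep the gates of depth $\le d$. Suppose that $\sigma\in A$ has depth $\ge d$ in $A$. We define its successors $\tau_0,\tau_1,\dots$ in $A$, with digits $k_0<k_1<\cdots$ at $\sigma$. Put $k_{-1}=-1$ and
\[
C_n=\{\tau\in G:\ \sigma\subset\tau,\ \ \tau(\lh\sigma)>k_{n-1},\ \ \lh\Psi(\tau)\ge n\}.
\]
If $C_n\ne\emptyset$, choose $\tau_n\in C_n$ so that $\Psi(\tau_n)\res n$ is lexicographically as large as possible. If $C_n=\emptyset$, let $\tau_n$ be the successor of $\sigma$ in $G$ with the least digit $>k_{n-1}$, and stop if there is none. Call $n$ the \emph{number} of $\tau_n$.

Each step needs finitely many questions to $Z'$, and $k_n\ge n$. So $A$ is $Z'$-recursive. The process never stops if $\sigma$ has infinitely many successors in $G$. So $A$ is a $d$-refinement.

The sets $C_n$ decrease. Suppose that they are all nonempty. For $n\ge m$, the string $\Psi(\tau_n)\res m$ is the lexicographic maximum of $\{\Psi(\tau)\res m:\tau\in C_n\}$. It does not increase with $n$, and so it is eventually constant. Therefore the strings $\Psi(\tau_n)$ converge to a real $y_\sigma$, and $y_\sigma\le_T Z''$ by the limit lemma.

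Now let $x\in[A]$, and assume that $y=\Psi(x)$ is infinite and $y\not\le_T Z''$. Let $\sigma_0\subset x$ be the gate of depth $d$. Call a gate $\tau\supset\sigma_0$ of $A$ \emph{good} if $y\res n\sq\Psi(\tau)$, where $n$ is the number of $\tau$. Let $U$ be the set of all gates $\tau\supseteq\sigma_0$ of $A$ such that every gate $\tau'\in A$ with $\sigma_0\subset\tau'\sq\tau$ is good. Ordered by extension, $U$ is a tree recursive in $y\oplus Z'$.

\emph{$U$ is infinite.} Suppose that $\sigma_0\sq\sigma\subset\tau_n\subset x$, where $\tau_n$ is the successor of $\sigma$ with number $n$. All long enough gates of $G$ along $x$ belong to $C_n$, since $\Psi(x)$ is infinite. Hence $C_n\ne\emptyset$ and $\lh\Psi(\tau_n)\ge n$. As $\Psi(\tau_n)\subset y$, the gate $\tau_n$ is good.

\emph{$U$ is finitely branching.} Suppose that infinitely many successors $\tau_n$ of some $\sigma\in U$ are good. Each good $\tau_n$ belongs to $C_n$, so all $C_n$ are nonempty. Then $y=y_\sigma\le_T Z''$, a contradiction.

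By K\"onig's lemma $U$ has an infinite branch. One is obtained by always passing to the first successor with infinitely many extensions in $U$. Its union $x'$ belongs to $[A]$ and is arithmetical in $y\oplus Z$.
\end{proof}

\section{Sealing}\label{s:seal}

The next operation lets a $Z$-recursive frame obey a $\Sigma^0_2(Z)$ set of prohibitions.

Let $B$ be a $Z$-recursive frame, $d<\om$, and $R$ a $\Sigma^0_2(Z)$ set of strings, given by an index. The index uniformly yields a $Z$-recursive predicate $P$ such that
\[
\rho\notin R\iff P(\rho,s)\text{ holds for infinitely many }s.
\]
Say that a number $k$ \emph{clears} a string $\sigma$ if for every $\rho\sq\sigma$ there is $s$ such that $\lh\sigma\le s\le k$ and $P(\rho,s)$.

\begin{definition}
$\Seal(B,R,d)$ is the set of all $\tau\in B$ such that, for every gate $\sigma\subset\tau$ of $B$ of depth $\ge d$, the digit of $\tau$ at $\sigma$ clears $\sigma$.
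\end{definition}

\begin{lemma}\label{seal}
$G=\Seal(B,R,d)$ is a frame, $Z$-recursive uniformly in the given indices, and $G\sq_dB$. In addition:
\begin{enumerate}
\item[\rm(i)] no $x\in[G]$ has an initial segment in $R$;
\item[\rm(ii)] if $\sigma\in G$ and no $\rho\sq\sigma$ belongs to $R$, then all but finitely many successors of $\sigma$ in $B$ are its successors in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $G$ is downward closed within $B$. The successors of $\sigma\in G$ are all its successors in $B$ if $\sigma$ has depth $<d$, and otherwise are those whose digits clear $\sigma$. This gives the first assertion.

(i) Let $\rho\subset x\in[G]$. Every long enough gate $\sigma\subset x$ is cleared by $x(\lh\sigma)$, so $P(\rho,s)$ holds for some $s\ge\lh\sigma$. Hence $\rho\notin R$.

(ii) All sufficiently large numbers clear $\sigma$.
\end{proof}

\section{The tower}\label{s:tower}

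\textbf{Levels.} A \emph{level} is a pair $\xi=(a,n)\in\om\times\om$. Levels are ordered lexicographically by a relation $\prec$, using $<_K$ in the first coordinate. We identify levels with natural numbers by a recursive bijection under which $(0,0)$ is $0$. So levels carry two orders, $\prec$ and the numerical order $<$. Put $(a,n)^+=(a,n+1)$.

The well-founded part of $\prec$ is $W=K_0\times\om$. It is not a $\Sigma^1_1$ set. For $\xi\in W$ define a hyperarithmetic set
\[
Z_\xi=\{\ang{\eta,m}:\eta\prec\xi,\ m\in Z_\eta'\}.
\]
Thus $Z_0=\emptyset$, and $Z_{\xi^+}$ is uniformly recursive in $Z_\xi'$. If $\eta\prec\xi$ then $Z_\eta$ and $Z'_\eta$ are uniformly recursive in $Z_\xi$.

For $a\in K_0$ and $e<\om$, let $\Psi_{a,e}(\sigma)$ be the longest string $\rho$ with $\lh\rho\le\lh\sigma$ such that, for each $m<\lh\rho$, the computation $\Phi_e^{\sigma\oplus Z_{(a,0)}}(m)$ halts with value $\rho(m)$ within $\lh\sigma$ steps. This is a monotone map.

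\begin{definition}\label{task}
Let $\xi=(a,n)\in W$, and let $G$ be a $Z_\xi$-recursive frame. The \emph{task of $\xi$} is to refine $G$, with $Z=Z_\xi$ and $d=\xi$ (as a number), by applying
\begin{itemize}
\item[--] Lemma \ref{jump}, if $n=0$;
\item[--] Lemma \ref{id} to $\Psi_{a,e}$, if $n=2e+1$;
\item[--] Lemma \ref{bd} to $\Psi_{a,e}$, with nonzero terms replaced by $1$, if $n=2e+2$.
\end{itemize}
\end{definition}

\textbf{Prohibitions.} Fix a level $\nu$, not necessarily in $W$, and an index $f$. We intend $\Phi_f^{Z_\eta}(\eta,\cdot)$ to present the frame of level $\eta$.

Let $\Theta_f(\eta,\rho)$ be the following oracle computation. It runs the procedure of Lemma \ref{fr}(i) for the question ``$\rho\in\tree G$?'', using $\Phi_f(\eta,\cdot)$ as the presentation of $G$. It consults the oracle only about pairs $\ang{\zeta,m}$ with $\zeta\prec\eta$, and answers all other oracle questions negatively by itself.

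For $\xi\in W$, let $R_\xi$ be the set of all strings $\rho$ with this property:
\begin{quote}
for some $\eta\preceq\nu$, the computation $\Theta_f(\eta,\rho)$ with oracle $Z_{\xi^+}$ halts with the answer ``no'', and consults the oracle only about pairs $\ang{\zeta,m}$ with $\zeta\preceq\xi$.
\end{quote}
The set $R_\xi$ is r.e.\ in $Z_\xi'$. So it is $\Sigma^0_2(Z_\xi)$, with an index recursive in $f,\nu,\xi$. This is true for every $f$, whether or not $\Phi_f$ presents any frames.

\textbf{The frames.} For $\xi\in W$ we want to define $B_\xi\supseteq G_\xi\supseteq A_\xi$ as follows:
\begin{enumerate}
\item[(T1)] $B_0=\str$, and $B_\xi=\bigcap_{\eta\prec\xi}A_\eta$ for $\xi\succ0$;
\item[(T2)] $G_\xi=\Seal(B_\xi,R_\xi,\xi)$;
\item[(T3)] $A_\xi$ results from applying the task of $\xi$ to $G_\xi$, as presented by $\Phi_f^{Z_\xi}(\xi,\cdot)$.
\end{enumerate}
Given $\xi$ and $n$, let $A[\xi,n]=A_\eta$, where $\eta$ is the $\prec$-largest level such that $\eta<n$ and $\eta\prec\xi$. If there is no such level, let $A[\xi,n]=\str$.

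\begin{lemma}\label{tower}
There is an index $f$, found recursively from $\nu$, such that for every $\xi\in W$:
\begin{enumerate}
\item[\rm(i)] {\rm(T1)--(T3)} define frames, and $\Phi_f^{Z_\xi}(\xi,\cdot)$ presents $G_\xi$;
\item[\rm(ii)] $B_\xi\sq_nA[\xi,n]$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $f$ and $\nu$, consider the following program, with a parameter $\xi$ and an oracle intended to be $Z_\xi$. It computes the presentation of $\Seal(B,R_\xi,\xi)$, where the value of the presentation of $B$ at $\ang{\sigma,k}$ is taken from the presentation of $A[\xi,\lh\sigma+1]$. If the latter frame is $A_\eta$, the value is computed by running the task of $\eta$ on the index of $\Phi_f(\eta,\cdot)$. This needs only $Z_\eta'$, a column of $Z_\xi$.

The index of this program is a recursive function of $f$ and $\nu$. By the recursion theorem, we find $f$, recursively in $\nu$, such that $\Phi_f$ is this program.

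Argue by induction on $\xi\in W$. To prove (ii), let $\eta$ be the level which defines $A[\xi,n]$. If $\zeta\preceq\eta$ then $A_\zeta\supseteq A[\xi,n]$. Let $\zeta\prec\xi$ be any other level; if $\eta$ does not exist, this covers all $\zeta\prec\xi$. Then $\zeta\ge n$ and $A[\zeta,n]=A[\xi,n]$. Hence, by the inductive hypothesis,
\[
A_\zeta\sq_nG_\zeta\sq_nB_\zeta\sq_nA[\xi,n].
\]
So every $A_\zeta$, $\zeta\prec\xi$, contains all gates of $A[\xi,n]$ of depth $\le n$. This proves (ii).

By (ii) and Lemma \ref{fr}(ii), $B_\xi$ is a frame, and its presentation at $\ang{\sigma,k}$ agrees with that of $A[\xi,\lh\sigma+1]$. So the program does compute the presentation of $G_\xi$. Then $A_\xi$ is a frame as well.
\end{proof}

\begin{definition}
For each level $\nu$, let $T_\nu$ be the frame $G_0$ of the tower given by Lemma \ref{tower} for this $\nu$.
\end{definition}

As $B_0=\str$ and $Z_0=\emptyset$, the set $T_\nu$ is a tree, and it is recursive uniformly in $\nu$.

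\section{Some properties of the tower}\label{s:prop}

\begin{lemma}\label{same}
If $\xi\in W$ and $\xi\preceq\nu$, then $[G_\xi]=[T_\nu]$.
\end{lemma}

\begin{proof}
The inclusion $\sq$ holds since $G_\xi\sq G_0$. For the converse, argue by induction on $\xi\succ0$. Let $x\in[T_\nu]$, so that $x\in[G_\zeta]$ for all $\zeta\prec\xi$.

Suppose that $x\notin[G_\xi]$. By Lemma \ref{fr}(i), some $\rho\subset x$ is outside $\tree G_\xi$. Then $\Theta_f(\xi,\rho)$ with oracle $Z_\xi$ halts with the answer ``no''. It consults the oracle about finitely many pairs $\ang{\zeta',m}$, all with $\zeta'\prec\xi$. Choose $\zeta\prec\xi$ such that $\zeta'\preceq\zeta$ for all these pairs. The oracle $Z_{\zeta^+}$ gives the same answers, so $\rho\in R_\zeta$. This contradicts Lemma \ref{seal}(i) for $G_\zeta$.
\end{proof}

\begin{lemma}\label{wide}
If $\nu\in W$ then every gate of $G_\nu$ has infinitely many successors in $G_\nu$. In particular, $T_\nu$ has at least two paths.
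\end{lemma}

\begin{proof}
Let $\sigma\in G_\nu$. We first claim that no $\rho\sq\sigma$ belongs to any $R_\xi$, $\xi\in W$.

Suppose that a level $\eta\preceq\nu$ witnesses $\rho\in R_\xi$. The witnessing computation consults only pairs $\ang{\zeta,m}$ with $\zeta\prec\eta$ and $\zeta\preceq\xi$. The sets $Z_{\xi^+}$ and $Z_\eta$ agree on such pairs. So the computation is the true one, and $\rho\notin\tree G_\eta$. This is impossible, since $\rho\sq\sigma\in G_\nu\sq G_\eta$.

Now we show, by induction on $\xi\preceq\nu$, that $\sigma$ has infinitely many successors in $B_\xi$, in $G_\xi$, and, if $\xi\prec\nu$, in $A_\xi$. Note that $\sigma$ belongs to all these frames.

By Lemma \ref{tower}(ii), the successors of $\sigma$ in $B_\xi$ are its successors in $\str$ or in some $A_\eta$, $\eta\prec\xi$. So there are infinitely many. By the claim and Lemma \ref{seal}(ii), all but finitely many of them are successors in $G_\xi$. Finally, $A_\xi$ is a refinement of $G_\xi$.
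\end{proof}

The set of all $\nu$ such that $T_\nu$ has at least two paths is $\Sigma^1_1$. It includes $W$ by Lemma \ref{wide}, and $W$ is not $\Sigma^1_1$. So this set contains a level outside $W$.

\begin{definition}\label{T}
Fix a level $\nu\notin W$ such that $T=T_\nu$ has at least two paths. From now on $G_\xi$ and $A_\xi$ refer to the tower for this $\nu$.
\end{definition}

Every $\xi\in W$ satisfies $\xi^+\prec\nu$, and $G_{\xi^+}\sq A_\xi\sq G_\xi$. Therefore Lemma \ref{same} implies
\begin{equation}\label{eq}
[A_\xi]=[T]\quad\text{for all }\xi\in W.
\end{equation}

\begin{lemma}[continuous reading]\label{read}
If $x\in[T]$, $\alpha$ is a recursive ordinal, and $y\le_T x^{(\alpha)}$, then $y=\Psi_{a,e}(x)$ for some $a\in K_0$ and $e<\om$.
\end{lemma}

\begin{proof}
By Fact \ref{facts}(b), it suffices to prove that $J_a(x)\le_T x\oplus Z_{(a,0)}$ for all $a\in K_0$. We find indices for these reductions by effective transfinite recursion.

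Suppose that we have them for all $b<_Ka$. We have $x\in[A_{(b,0)}]$ by \eqref{eq}, and the task of $(b,0)$ is Lemma \ref{jump}. Hence
\[
J_b(x)'\le_T(x\oplus Z_{(b,0)})'\le_T x\oplus Z_{(b,0)}'\le_T x\oplus Z_{(a,0)},
\]
uniformly in $b$. Joining these reductions, we compute $J_a(x)$.
\end{proof}

\section{The final argument}\label{s:final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be the recursive tree of Definition \ref{T}.

(iii) Let $x,y\in[T]$ and $y\le_T x^{(\alpha)}$, where $\alpha$ is recursive. Then $y=\Psi_{a,e}(x)$ for some $a,e$ by Lemma \ref{read}. Let $\xi=(a,2e+1)$. Both $x$ and $y$ belong to $[A_\xi]$ by \eqref{eq}. So $y=x$ by Lemma \ref{id}.

(i) The tree $T$ has at least two paths. Suppose that a path $y$ is hyperarithmetic, and let $x\ne y$ be another path. Then $y\le_T x^{(\alpha)}$ for a recursive $\alpha$, contrary to (iii).

(ii) Let $x\in[T]$ and $y\le_T x^{(\alpha)}$, where $\alpha$ is recursive and $y$ is not hyperarithmetic. Replacing $y$ by its graph, we may assume that $y\in2^\om$. By Lemma \ref{read}, $y=\Psi_{a,e}(x)$ for some $a,e$. Let $\xi=(a,2e+2)$. Then $x\in[A_\xi]$ by \eqref{eq}, and $y\not\le_T Z_\xi''$ since $Z_\xi''$ is hyperarithmetic.

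By Lemma \ref{bd} there is a path $x'\in[A_\xi]=[T]$ arithmetical in $y\oplus Z_\xi$. As $Z_\xi$ is hyperarithmetic, we have $x'\le_h y$. For the same reason $x'\le_T x^{(\beta)}$ for some recursive $\beta$. Hence $x'=x$ by (iii), and so $x\le_h y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(a),(b)]
Hyperlow paths exist by Fact \ref{facts}(d). If $x$ is such a path then, by Fact \ref{facts}(c), items (ii) and (iii) of the theorem apply to every $y\le_h x$. Together with (i), this gives minimality and incomparability. The last assertion of (a) is a part of Fact \ref{facts}(c). Claim (b) follows from (iii) and Fact \ref{facts}(c).
\end{proof}

\section{Fixed points of positive formulas}\label{s:fix}

An arithmetical formula $\psi(m,X)$ is \emph{positive} if the set variable $X$ occurs in it only positively. A \emph{fixed point} of $\psi$ is a set $X\sq\om$ such that $X=\{m:\psi(m,X)\}$.

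By \cite{Gre2}, there is a positive formula $\psi_0$ with no hyperarithmetic fixed point. We include a short proof. Take disjoint $\Pi^1_1$ sets $C,D\sq\om$ not separable by a hyperarithmetic set. Take uniformly recursive nonempty trees $S_n,U_n$ such that $n\in C$ iff $S_n$ is well-founded, and $n\in D$ iff $U_n$ is well-founded. Let $\psi_0(\ang{n,\sigma,\tau},X)$ be
\[
\forall k\,\bigl(\sigma^\frown k\in S_n\to\exists l\,(\tau^\frown l\in U_n\ \wedge\ \ang{n,\sigma^\frown k,\tau^\frown l}\in X)\bigr).
\]
Let $X$ be a fixed point. If $n\in C$ then $U_n$ has a path $z$, and induction on $\sigma\in S_n$ shows that $\ang{n,\sigma,\tau}\in X$ for all $\tau\subset z$. If $n\in D$ then $S_n$ has a path $z$, and induction on $\tau\in U_n$ shows that $\ang{n,\sigma,\tau}\notin X$ for all $\sigma\subset z$. So $\{n:\ang{n,\Lambda,\Lambda}\in X\}$ separates $C$ from $D$, and $X$ is not hyperarithmetic.

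\begin{proof}[Proof of Corollary \ref{cor}(c)]
Let $\varphi(P)$ be an arithmetical formula saying that $P\sq\om$ is not the graph of a path of $T$. Put it in negation normal form, and replace each subformula $t\notin P$ by $t\in N$. The resulting formula $\varphi^+(P,N)$ is positive. So are
\begin{align*}
\chi_1(P,N)&:=\ \exists t\,(t\in P\wedge t\in N)\ \vee\ \varphi^+(P,N),\\
\chi_2(P,N)&:=\ \forall t\,(t\in P\vee t\in N).
\end{align*}
View a set $X$ as a join $P\oplus N\oplus Y_1\oplus Y_2$. Let $\psi$ be the positive formula which defines the operator sending $X$ to
\[
P\oplus N\oplus\{m:\chi_1(P,N)\wedge\psi_0(m,Y_1)\}\oplus\{m:\chi_2(P,N)\vee\psi_0(m,Y_2)\}.
\]

Let $X$ be a fixed point of $\psi$. If $\chi_1$ holds then $Y_1$ is a fixed point of $\psi_0$. If $\chi_2$ fails then $Y_2$ is a fixed point of $\psi_0$. In the remaining case $N=\om\smallsetminus P$ and $P$ is the graph of a path of $T$. In all cases $X$ is not hyperarithmetic.

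On the other hand, let $P$ be the graph of a hyperlow path $x$ of $T$. Then $P\oplus(\om\smallsetminus P)\oplus\emptyset\oplus\om$ is a fixed point of $\psi$. It is Turing equivalent to $x$, so its hyperdegree is minimal.
\end{proof}

\section{A problem}

The hyperdegrees below a hyperlow path of our tree form the two-element chain. It would be interesting to know which other countable lattices occur as the ideal of hyperdegrees below a hyperlow path of some Kleene tree. The proof above gives no immediate answer even for finite lattices. It obtains minimality from the uniqueness of the path, and a replacement for this step is needed once intermediate degrees are present.

\end{document}
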